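# Quantum curves of arbitrary level and degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the quantum curves of the $\alpha/\beta$-deformed matrix integral at every level, as a sum over standard Young tableaux. It is polynomial in the momentum, holds for all $\beta>0$, and yields the universal curves previously computed up to level 5. We extend it to quiver matrix models, whose spectral curves have arbitrary degree $m$. This produces explicit singular vectors of type $(r,s)$ for every algebra $\mathcal W(\mathfrak{gl}_m)$. We determine exactly for which momenta such equations exist, and show that degenerate determinant insertions satisfy closed first order systems of size at most $\binom{r+m-2}{m-1}\binom{s+m-2}{m-1}$.

## 1 Introduction

This paper concerns quantum curves of matrix models. These are differential operators that quantize the spectral curve and annihilate the expectation value of a power of a determinant. Generalizing the level 2 equation of [2], Manabe and Sułkowski [1] found that a single $\beta$-deformed model carries infinitely many such operators, one for each Virasoro singular vector. They computed universal, momentum-dependent expressions up to level 5, and posed their explicit form at arbitrary level as an open problem. The singular vector structure was later proved at all levels in [3]. There the universal operators are defined implicitly, by inverting a matrix whose size is the number of partitions of the level. The spectral curves in both papers have degree two.

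We solve this problem in closed form and remove the restriction on the degree. The main observation is that the linear system behind the construction of [1] is diagonalized by the Lax operator of Nazarov and Sklyanin.

### 1.1 Summary of main results – quantum curves in closed form

Throughout the paper $\beta>0$, $g_s>0$, and
$$\epsilon_1=-\beta^{1/2}g_s,\qquad \epsilon_2=\beta^{-1/2}g_s,\qquad \epsilon=\epsilon_1+\epsilon_2 .$$
Up to a constant, the wave-function of [1] is $\widehat\psi_\alpha(x)=\int_{\mathbb R^N}\mathcal I\,d^Nz$, where $x\notin\mathbb R$ and
$$\mathcal I=e^{2\alpha V(x)/g_s^2}\prod_{a<b}|z_a-z_b|^{2\beta}\prod_{a}(x-z_a)^{-2\alpha/\epsilon_2}e^{-2V(z_a)/\epsilon_2}.\tag{1.1}$$
The times in $V(y)=\sum t_ny^n$ are formal deformations of a complex polynomial for which the integral converges. Quantum curves are built from the operators $\widehat L_{-k}$ of [1], given by $\widehat L_{-1}=\partial_x$ and
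$$g_s^2\sum_{k\ge2}(y-x)^{k-2}\widehat L_{-k}=V'(y)^2+\epsilon V''(y)+g_s^2\sum_{n\ge0}\sum_{k\ge n+2}kt_ky^{k-n-2}\partial_{t_n}.\tag{1.2}$$

A box $\tau=(r,s)$, with $r,s\ge1$, has content $c_\tau=(r-1)\epsilon_1+(s-1)\epsilon_2$. The degenerate momenta are $\alpha_{r,s}=-c_{(r,s)}/2$. We write $r\times s$ for the rectangular diagram with corner $(r,s)$. For a removable box $\tau$ of a Young diagram $\lambda$ put
$$\theta_\lambda^\tau=\frac1{|\lambda|\,\epsilon_1\epsilon_2}\,\frac{\prod_{\sigma\ \rm addable}(c_\tau+\epsilon-c_\sigma)}{\prod_{\tau'\ne\tau\ \rm removable}(c_\tau-c_{\tau'})}.\tag{1.3}$$
These are Kerov's co-transition probabilities [4]. A standard tableau $T$ of shape $\lambda$, with $|\lambda|=n$, is a chain of diagrams $\lambda^i=\lambda^{i-1}+\tau_i$ from $\lambda^0=\emptyset$ to $\lambda^n=\lambda$. Write $c_i=c_{\tau_i}$ and $\theta(T)=\prod_i\theta_{\lambda^i}^{\tau_i}$. Our formula is
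$$\boxed{\ \widehat A_\lambda=\sum_T\theta(T)\sum_{0<n_1<\dots<n_l=n}\Bigg(\prod_{\substack{1\le i\le n\\ i\notin\{n_1,\dots,n_l\}}}\frac{i\,(2\alpha+c_i)}{c_{i+1}-c_i-\epsilon}\Bigg)\widehat L_{-(n_l-n_{l-1})}\cdots\widehat L_{-(n_2-n_1)}\widehat L_{-n_1}\ }\tag{1.4}$$
No denominator vanishes for $\beta>0$. We prove the following.

**A. All levels.** The operator $\widehat A_\lambda$ is monic of order $n$ in $\partial_x$, and for every $\alpha$
$$\boxed{\ \widehat A_\lambda\,\widehat\psi_\alpha=g_s^{-2n}\prod_{\tau\in\lambda}(2\alpha+c_\tau)\ \langle j_\lambda\rangle\ }\tag{1.5}$$
where $\langle j_\lambda\rangle$ is the integral with an inserted Jack polynomial, defined in section 3.1. At $\alpha=\alpha_{r,s}$ the operator $\widehat A_{r\times s}$ annihilates $\widehat\psi_\alpha$ and represents the Virasoro singular vector of type $(r,s)$. Conversely, fix $N$. If a non-zero combination of ordered monomials in the $\widehat L_{-k}$, of level at most $n$, annihilates $\widehat\psi_\alpha$ for all potentials, then $\alpha=\alpha_{r,s}$ with $rs\le n$. The universal curves of [1] are the combinations (3.5) of the $\widehat A_\lambda$.

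**B. All degrees.** In the $A_{m-1}$ quiver model the wave-function depends on momenta $h_1,\dots,h_m$. It is annihilated, for all potentials, by a non-zero combination of ordered monomials in the lowering $\mathcal W(\mathfrak{gl}_m)$ modes if and only if $h_j-h_i=r\epsilon_1+s\epsilon_2$ for some $i<j$ and $r,s\ge1$. Such an operator is given by the tableau sum (2.6) with the entries (4.4), and it represents a non-zero singular vector of level $rs$.

**C. Closed systems.** Insert $\prod_a(x-z_a)^{-2\alpha_{r,s}/\epsilon_2}$ at the first node of the quiver. The wave-function is then the first component of a solution of
$$\partial_x\Psi=\widehat C\,\Psi,\qquad \text{size of }\widehat C\ \le\ \binom{r+m-2}{m-1}\binom{s+m-2}{m-1}.\tag{1.6}$$
The entries of $\widehat C$ are polynomials in the higher spin analogues of the operators (1.2). For $m=2$ the bound is $rs$, the order found in [1].

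### 1.2 Some comments and relation to earlier work

For $\lambda=r\times1$ and $\alpha=\alpha_{r,1}$, formula (1.4) is that of Benoit and Saint-Aubin [5]. General Virasoro singular vectors can be obtained by fusion [6] or from complex powers of $L_{-1}$ [7], and Watts [8] solved the fusion recursion explicitly. His formulas treat one degenerate momentum at a time, and their terms have poles at special central charges. They do not give the off-shell identity (1.5) or the universal curves.

For $\mathcal W_3$, explicit singular vectors of types $(r,1)$ and $(1,s)$ are known [9], as is a construction by complex powers [10]. The Jack polynomial formulas of [11] describe singular vectors of Fock modules, and do not express them through the generators. We know of no earlier closed formula in the Verma module for general $m$, $r$ and $s$. Work on the AGT basis [12] shows that Jack polynomials, multiplied by products as in (1.5), are descendants depending polynomially on the momenta. Our contribution is the explicit form of these descendants.

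The spectral theory we use is due to Nazarov and Sklyanin [13] and to Mickler and Moll [14]. The relations in section 2.2 are essentially Mickler's shift theorem [15], for which we include a short proof. Links between this Lax operator and Miura operators appear in [16] and, in $q$-deformed form, in [17].

Result C is a quantitative form of $C_1$-cofiniteness, which is established for degenerate modules at irrational level in [18]. Our argument gives the bound (1.6) and covers all $\beta>0$. Its simplest case, the order $m$ equation for a single determinant, is not claimed as new; compare [19].

### 1.3 Plan of the paper

Section 2 solves a recursion associated with the Lax operator. Sections 3, 4 and 5 prove A, B and C respectively.

## 2 Lax operator and sums over tableaux

### 2.1 Jack polynomials and the spectrum

Let $F=\mathbb C[p_1,p_2,\dots]$, with $\deg p_k=k$. On $F[w]$ define the Lax operator $\mathcal L$ and a map $\mu:F[w]\to F$ by
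$$\mathcal L(vw^k)=k\epsilon\,vw^k+g_s^2\sum_{l\ge1}l\frac{\partial v}{\partial p_l}w^{k+l}+\sum_{l=1}^kp_lv\,w^{k-l},\qquad \mu(vw^k)=p_{k+1}v .$$
Let $\pi_0$ set $w=0$. We use the scalar product in which $p_l$ is adjoint to $g_s^2l\,\partial/\partial p_l$ and the powers of $w$ are orthonormal.

Let $j_\lambda\in F$ be the Jack polynomials in the normalization of [14], for example $j_{2\times1}=p_1^2+\epsilon_1p_2$. They form an orthogonal basis, the coefficient of $p_1^{|\lambda|}$ in $j_\lambda$ is 1, and $p_1j_\lambda$ is a combination of the $j_{\lambda+\sigma}$ with $\sigma$ addable [20]. We use two further published results.

* By [13], in the form given in [14], the operator $\mathcal G(u)=\pi_0(u-\mathcal L)^{-1}|_F$ acts on $j_\lambda$ by the scalar
$$G_\lambda(u)=\frac{\prod_{\tau\ \rm removable}(u-c_\tau-\epsilon)}{\prod_{\sigma\ \rm addable}(u-c_\sigma)}=\frac1u\prod_{\tau\in\lambda}\frac{(u-c_\tau)(u-c_\tau-\epsilon)}{(u-c_\tau-\epsilon_1)(u-c_\tau-\epsilon_2)}.$$
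* By [14], $F[w]$ has an orthogonal basis $\chi_\lambda^\sigma$, with $\sigma$ addable to $\lambda$, such that $\mathcal L\chi^\sigma_\lambda=c_\sigma\chi^\sigma_\lambda$ and $\pi_0\chi_\lambda^\sigma=j_\lambda$. Moreover $j_\lambda=\sum_\sigma\gamma_\sigma\chi^\sigma_\lambda$, where $\gamma_\sigma=\operatorname{Res}_{u=c_\sigma}G_\lambda>0$.

Since $\epsilon_1\epsilon_2<0$, the addable boxes of a diagram have distinct contents, and so do the removable ones. If $\sigma$ is addable and $\tau$ is removable, then $\sigma-\tau-(1,1)$ has one negative and one non-negative coordinate. Hence $c_\sigma-c_\tau-\epsilon\neq0$, and (1.3) and (1.4) are well defined and continuous in $\beta>0$.

### 2.2 Adding and removing a box

We show that $\theta^\tau_\lambda>0$, that $\sum_\tau\theta^\tau_\lambda=1$, and that
$$\mu(\chi_\lambda^\sigma)=j_{\lambda+\sigma},\tag{2.1}$$
$$\chi_\lambda^\sigma=j_\lambda+w\sum_{\tau\ \rm removable}\frac{g_s^2|\lambda|\,\theta_\lambda^\tau}{c_\sigma-c_\tau-\epsilon}\,\chi_{\lambda-\tau}^\tau.\tag{2.2}$$
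In particular $\sum_T\theta(T)=1$.

The definition of $\mathcal L$ gives
$$\mathcal L(w\xi)=\mu(\xi)+w(\mathcal L+\epsilon)\xi,\qquad[\mathcal L,p_1]=g_s^2w.\tag{2.3}$$
The first relation implies $\pi_0(u-\mathcal L)^{-1}w\xi=\mathcal G(u)\,\mu\big((u-\epsilon-\mathcal L)^{-1}\xi\big)$. The second implies $[(u-\mathcal L)^{-1},p_1]=g_s^2(u-\mathcal L)^{-1}w(u-\mathcal L)^{-1}$. Applying this commutator to $j_\lambda$ and then acting with $\mathcal G(u)^{-1}\pi_0$, we get
$$\big(1-G_\lambda(u)\mathcal G(u)^{-1}\big)\,p_1j_\lambda=\sum_\sigma\frac{g_s^2\,\gamma_\sigma\,\mu(\chi_\lambda^\sigma)}{(u-c_\sigma)(u-c_\sigma-\epsilon)}.$$
The left side is expanded using
$$1-\frac{G_\lambda}{G_{\lambda+\sigma}}=\frac{g_s^2}{(u-c_\sigma)(u-c_\sigma-\epsilon)} .$$
These functions of $u$ are linearly independent, so $\mu(\chi^\sigma_\lambda)$ is proportional to $j_{\lambda+\sigma}$. Both contain $p_1^{|\lambda|+1}$ with coefficient 1, which proves (2.1).

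Next put $\xi_\lambda=w^{-1}\mathcal Lj_\lambda$. Its scalar product with any $\xi$ equals that of $j_\lambda$ with $\mu(\xi)$. By (2.1) and orthogonality,
$$\xi_\lambda=\sum_\tau\kappa_\tau\chi^\tau_{\lambda-\tau},\qquad\kappa_\tau=\|j_\lambda\|^2/\|\chi^\tau_{\lambda-\tau}\|^2>0 .$$
Since $\mu(\xi_\lambda)=g_s^2|\lambda|j_\lambda$, we have $\sum_\tau\kappa_\tau=g_s^2|\lambda|$. From (2.3) and (2.1),
$$(u-\mathcal L)\Big(j_\lambda+w\sum_\tau\frac{\kappa_\tau\chi_{\lambda-\tau}^\tau}{u-c_\tau-\epsilon}\Big)=\Big(u-\sum_\tau\frac{\kappa_\tau}{u-c_\tau-\epsilon}\Big)j_\lambda.\tag{2.4}$$
Acting with $\pi_0(u-\mathcal L)^{-1}$ shows that the scalar on the right is $1/G_\lambda(u)$. Its residues give $\kappa_\tau=g_s^2|\lambda|\theta^\tau_\lambda$. The vector in brackets on the left is therefore $G_\lambda(u)^{-1}\sum_\sigma\gamma_\sigma\chi_\lambda^\sigma/(u-c_\sigma)$, and the limit $u\to c_\sigma$ gives (2.2).

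### 2.3 Solution of the recursion

Suppose that $F$ lies in a vector space on which operators $R_k(c)$ act. Suppose also that, for some function $P$, every eigenvector $\chi=\sum_k\chi_kw^k$ of $\mathcal L$ with eigenvalue $c$ satisfies
$$\sum_{k\ge1}R_k(c)\,\chi_{k-1}=P(c)\,\mu(\chi).\tag{2.5}$$
Define, with $i$ ranging over $1,\dots,n$,
$$\boxed{\ A_\lambda=\sum_T\theta(T)\sum_{0<n_1<\dots<n_l=n}\Bigg(\prod_{i\notin\{n_1,\dots,n_l\}}\frac{g_s^2\,i\,P(c_i)}{c_{i+1}-c_i-\epsilon}\Bigg)R_{n_l-n_{l-1}}(c_{n_l})\cdots R_{n_1}(c_{n_1})\ }\tag{2.6}$$
We claim that
$$A_\lambda\cdot1=\Omega_\lambda\,j_\lambda,\qquad\Omega_\lambda=\prod_{\tau\in\lambda}P(c_\tau).\tag{2.7}$$

Iterating (2.2), the coefficient of $w^{k-1}$ in $\chi^{\tau_n}_{\lambda^{n-1}}$ is
$$\sum_{\tau_{n-1},\dots,\tau_{n-k+1}}\Big(\prod_{i=n-k+1}^{n-1}\frac{g_s^2\,i\,\theta^{\tau_i}_{\lambda^i}}{c_{i+1}-c_i-\epsilon}\Big)j_{\lambda^{n-k}} .$$
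Insert this in (2.5) and use (2.1). Then multiply by $\theta_\lambda^{\tau_n}\Omega_{\lambda^{n-1}}$ and sum over $\tau_n$. The result is
$$\Omega_\lambda j_\lambda=\sum_{k=1}^n\ \sum_{\tau_n,\dots,\tau_{n-k+1}}\Big(\prod_{i=n-k+1}^n\theta^{\tau_i}_{\lambda^i}\Big)\Big(\prod_{i=n-k+1}^{n-1}\frac{g_s^2\,i\,P(c_i)}{c_{i+1}-c_i-\epsilon}\Big)R_k(c_n)\,\Omega_{\lambda^{n-k}}\,j_{\lambda^{n-k}} .$$
Separating the leftmost factor in (2.6) shows that $A_\lambda\cdot1$ obeys the same recursion, with $k=n_l-n_{l-1}$. This proves (2.7) by induction on $n$.

## 3 Quantum curves at arbitrary level

### 3.1 Loop equations for descendants

Let $\bar J(y)=V'(y)+\epsilon_1\sum_a(y-z_a)^{-1}$. For $v\in F$, let $\bar v$ be the function obtained by replacing $p_k$ with the coefficient of $(y-x)^{k-1}$ in $\bar J(y)$. Put $\langle v\rangle=\int\bar v\,\mathcal I\,d^Nz$, so that $\langle1\rangle=\widehat\psi_\alpha$.

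The space $F$ is the free boson module of the Virasoro algebra, with central charge $1-6\epsilon^2/g_s^2$ and highest weight $\alpha(\alpha-\epsilon)/g_s^2$. For $k\ge1$,
$$g_s^2L_{-k}=\big(2\alpha+(k-1)\epsilon\big)p_k+\sum_{l=1}^{k-1}p_lp_{k-l}+g_s^2\sum_{l\ge1}l\,p_{k+l}\frac\partial{\partial p_l}.\tag{3.1}$$
We need the Ward identity of [1, 3] in the form
$$\widehat L_{-k}\langle v\rangle=\langle L_{-k}v\rangle.\tag{3.2}$$

For $k=1$ it follows by differentiating in $x$. For $k\ge2$ introduce
$$\mathsf J(y)=\bar J(y)+\frac\alpha{y-x}+\frac{g_s^2}2\sum_{l\ge1}\frac{l}{(y-x)^{l+1}}\frac\partial{\partial p_l},$$
where the derivatives act on $v$ only. Differentiating (1.1) gives
$$g_s^2\,\partial_{z_a}(\bar v\mathcal I)=2\epsilon_1\,\overline{\widetilde{\mathsf J}(z_a)v}\;\mathcal I,\qquad \Big(V'(y)+\frac{g_s^2}2\sum_{n\ge0}y^{-n-1}\partial_{t_n}\Big)(\bar v\mathcal I)=\overline{\mathsf J(y)v}\;\mathcal I.\tag{3.3}$$
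Here $\widetilde{\mathsf J}$ is $\mathsf J$ without its pole at $z_a$, and the second identity is an expansion at $y=\infty$.

Consider the rational function $\overline{(\mathsf J^2+\epsilon\,\partial_y\mathsf J)v}\;\mathcal I$ of $y$. It has three properties.

* Its Laurent coefficient of $(y-x)^{k-2}$ is $g_s^2\,\overline{L_{-k}v}\,\mathcal I$.
* By the second identity in (3.3), its polynomial part is the right side of (1.2) applied to $\bar v\mathcal I$.
* By the first identity and $\epsilon_1^2-\epsilon\epsilon_1=g_s^2$, its polar part at $z_a$ is $g_s^2\,\partial_{z_a}\big(\bar v\mathcal I/(y-z_a)\big)$.

The last terms integrate to zero, because for $\beta>0$ the function $\mathcal I$ is continuous with integrable derivatives. Comparing the parts regular at $y=x$ gives (3.2).

### 3.2 General construction

Comparing (3.1) with the definition of $\mathcal L$, we find
$$g_s^2L_{-k}v=\mu\big((2\alpha+\mathcal L)\,vw^{k-1}\big).\tag{3.4}$$
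Thus (2.5) holds with $R_k=L_{-k}$ and $P(c)=(2\alpha+c)/g_s^2$. The sum (2.6) becomes (1.4), and (2.7) together with (3.2) gives (1.5). The word $\widehat L_{-1}^n$ has coefficient $\sum_T\theta(T)=1$, and all other words have lower order in $\partial_x$.

### 3.3 Singular vectors and the converse

Let $S$ be the homomorphism from the Verma module to $F$ that sends the highest weight vector to 1. Suppose that $\alpha\ne\alpha_{r,s}$ whenever $rs\le n$. By (2.7) the image of $S$ then contains every $j_\lambda$ with $|\lambda|\le n$. The two modules have equal graded dimensions, so $S$ is bijective up to level $n$.

For irrational $\beta$ the numbers $\alpha_{r,s}$ are distinct. At $\alpha=\alpha_{r,s}$, the map $S$ is therefore injective below level $rs$, and it kills the vector created by $A_{r\times s}$. Positive modes send this vector to the kernel at lower level, hence to zero. So the vector is singular, and by continuity this holds for all $\beta>0$.

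For the converse it remains to show that **if $\langle v\rangle=0$ for all potentials, at fixed $N$ and $x$, then $v=0$.** An annihilating operator then defines an element of $\ker S$, by (3.2).

Let $v$ have degree at most $n$, and take $K>n$. Let $x^*$ be the complex conjugate of $x$, and let $U$ be any polynomial of degree at most $n$. Choose
$$V(y)=U(y)+\Lambda\,(y-x)^K(y-x^*)^K .$$
The first $n$ derivatives of $V$ at $x$ do not depend on $\Lambda$. As $\Lambda\to+\infty$, the positive weight $\prod|z_a-z_b|^{2\beta}\exp\big(-2\Lambda\sum|z_a-x|^{2K}/\epsilon_2\big)$ concentrates at $z_a=\operatorname{Re}x$. The other factors of $\mathcal I$ are continuous, non-zero and independent of $\Lambda$.

Hence $\langle v\rangle/\langle1\rangle$ tends to the value of $v$ at $p_k=U^{(k)}(x)/(k-1)!+{\rm const}_k$, with constants independent of $U$. This point is arbitrary, so $v=0$. The proof of the converse is complete.

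### 3.4 Universal curves and examples

Write $p_n=\sum_{|\lambda|=n}\Gamma_\lambda j_\lambda$. Stanley's formulas for the norm of $j_\lambda$ and for its coefficient of $p_n$ [20] give
$$\Gamma_\lambda=\frac{n\,g_s^2\prod_{\tau\in\lambda,\ \tau\neq(1,1)}c_\tau}{\prod_{\tau\in\lambda}\big((\mathsf a_\tau+1)\epsilon_1-\mathsf l_\tau\epsilon_2\big)\big(\mathsf a_\tau\epsilon_1-(\mathsf l_\tau+1)\epsilon_2\big)} .$$
Here $\mathsf a_\tau$ and $\mathsf l_\tau$ count the boxes of $\lambda$ beyond $\tau$ in the first and the second direction. The universal quantum curve at level $n$ is
$$\boxed{\ \widehat U_n=\sum_{|\lambda|=n}\Gamma_\lambda\Bigg(\prod_{\substack{rs\le n\\(r,s)\notin\lambda}}\big(2\alpha+c_{(r,s)}\big)\Bigg)\widehat A_\lambda\ }\tag{3.5}$$
By (2.7), the same expression $U_n$ in the operators (3.1) satisfies
$$U_n\cdot1=g_s^{-2n}\prod_{rs\le n}\big(2\alpha+c_{(r,s)}\big)\;p_n.\tag{3.6}$$
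So $\widehat U_n$ annihilates $\widehat\psi_\alpha$ at every $\alpha_{r,s}$ with $rs\le n$.

Let $\beta$ be irrational. For $rs=n$, only $\lambda=r\times s$ survives in (3.5), with a non-zero coefficient. For $rs<n$, the operator is divisible on the right by $\widehat A_{r\times s}$, because the singular vector generates the maximal submodule [21]. These are the properties observed at low levels in [1].

Substituting (3.1) into the operators $\widehat A^\alpha_2,\dots,\widehat A^\alpha_5$ listed in [1] shows that each sends 1 to a multiple of $p_n$. Since $S$ is generically bijective, comparison with (3.6) gives
$$\widehat U_2=-\widehat A^\alpha_2,\qquad\widehat U_3=2\widehat A^\alpha_3,\qquad\widehat U_4=-2(5\alpha+3\epsilon)\widehat A^\alpha_4,\qquad\widehat U_5=4(7\alpha+6\epsilon)\widehat A^\alpha_5 .$$
The denominators $5\alpha+3\epsilon$ and $7\alpha+6\epsilon$ found there thus come from dividing by the leading coefficient of (3.5).

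For two examples, put $b^2=\epsilon_1/\epsilon_2$ and denote the $i$-th fraction in (1.4) by $\rho_i$. For $\lambda=r\times1$ at $\alpha_{r,1}$ there is one tableau, and $\rho_i=b^2\,i(r-i)$. This is the formula of [5].

For $\lambda=2\times2$ at $\alpha_{2,2}$ there are two tableaux, exchanged by $b\to1/b$. One of them has
$$\theta(T)=\frac{2-b^2}{3(1-b^2)},\qquad(\rho_1,\rho_2,\rho_3)=(1+b^2,\ b^{-2},\ 3b^2).$$
Adding the two contributions and reordering gives the known vector
$$L_{-1}^4+2\varsigma L_{-2}L_{-1}^2+(\varsigma^2-4)L_{-2}^2+(2\varsigma+6)L_{-3}L_{-1}+(3\varsigma+6)L_{-4},\qquad\varsigma=b^2+b^{-2}.$$

## 4 Quantum curves as $\mathcal W$-algebra singular vectors

### 4.1 Quiver integrals and their loop equations

Consider the $A_{m-1}$ quiver model, whose spectral curve has degree $m$ [22]. It has $N_i$ eigenvalues $z^{(i)}_a$ for each $i=1,\dots,m-1$. We integrate them over distinct horizontal lines, one for each $i$, that avoid $x$. Given potentials $V_i=\sum_nt_{i,n}y^n$ and momenta $\alpha_i$, for $i=1,\dots,m$, the wave-function $\widehat\psi$ is the integral of
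$$\mathcal I=\prod_ie^{\alpha_iV_i(x)/g_s^2}\ \frac{\prod_i\prod_{a<b}|z_a^{(i)}-z_b^{(i)}|^{2\beta}}{\prod_i\prod_{a,b}(z_a^{(i)}-z_b^{(i+1)})^{\beta}}\ \prod_{i,a}\big(x-z_a^{(i)}\big)^{-(\alpha_i-\alpha_{i+1})/\epsilon_2}\,e^{-(V_i-V_{i+1})(z_a^{(i)})/\epsilon_2}.$$
For $m=2$, $V_2=-V_1$ and $\alpha_2=-\alpha_1$ this is (1.1). We use the shifted momenta $h_i=\alpha_i+(i-1)\epsilon$.

On $\mathcal F=\mathbb C[p_{i,k}]$ define the currents
$$J_i(\zeta)=\sum_{k\ge1}p_{i,k}\zeta^{k-1}+\frac{\alpha_i}\zeta+g_s^2\sum_{k\ge1}k\,\zeta^{-k-1}\frac\partial{\partial p_{i,k}} .$$
The fields $W^{(q)}(\zeta)=\sum_nW^{(q)}_n\zeta^{-n-q}$ are given by the Miura transformation
$$\mathcal D_m\cdots\mathcal D_1=\sum_{q=0}^mW^{(q)}(\zeta)(-\epsilon\partial_\zeta)^{m-q},\qquad\mathcal D_i=J_i(\zeta)-\epsilon\partial_\zeta.\tag{4.1}$$
Each current occurs at most once in each term, so no normal ordering is needed.

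Define $\widehat W^{(q)}(y)$ by the same formula, with $J_i$ replaced by
$$\widehat J_i(y)=V_i'(y)+g_s^2\sum_{n\ge0}y^{-n-1}\partial_{t_{i,n}} .$$
Let $\widehat W^{(q)}_n$ be the coefficient of $y^{-1}$ in $(y-x)^{n+q-1}\widehat W^{(q)}(y)$, expanded at infinity. It is a differential operator in the times. We call the modes $W^{(q)}_{-k}$ with $k\ge q$ *regular*. The corresponding operators are the Taylor coefficients at $x$ of the polynomial part of $\widehat W^{(q)}(y)$, as in (1.2).

Define $\bar v$ and $\langle v\rangle$ as before, now using
$$\bar J_i(y)=V_i'(y)+\epsilon_1\sum_a\frac1{y-z_a^{(i)}}-\epsilon_1\sum_a\frac1{y-z_a^{(i-1)}} .$$
Then
$$\widehat W^{(q)}_n\langle v\rangle=\langle W^{(q)}_nv\rangle.\tag{4.2}$$

To prove this, let $\mathsf J_i(y)$ be $J_i(y-x)$ with its first sum replaced by $\bar J_i(y)$, and build $\mathsf W^{(q)}(y)$ from these currents. The function $\overline{\mathsf W^{(q)}(y)v}\,\mathcal I$ is rational in $y$. Its expansion at $x$ generates the $\overline{W_n^{(q)}v}\,\mathcal I$. As in (3.3), its expansion at infinity is $\widehat W^{(q)}(y)(\bar v\mathcal I)$. By the residue theorem, it suffices to show that its polar part at each eigenvalue $z=z^{(i)}_a$ is a total derivative.

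Among the currents, only $\mathsf J_i$ and $\mathsf J_{i+1}$ depend on $z$, and their sum does not. In $\mathcal D_{i+1}\mathcal D_i$ the pole therefore comes from $\mathsf J_{i+1}\mathsf J_i-\epsilon\,\partial_y\mathsf J_i$, and equals
$$-\frac{g_s^2}{(y-z)^2}-\frac{\epsilon_1(\widetilde{\mathsf J}_i-\widetilde{\mathsf J}_{i+1})(z)}{y-z}.$$
Differentiating the integrand gives
$$g_s^2\,\partial_z(\bar v\mathcal I)=\epsilon_1\overline{(\widetilde{\mathsf J}_i-\widetilde{\mathsf J}_{i+1})(z)v}\;\mathcal I .$$
So this pole acts as $-g_s^2\partial_z\big(\bar v\mathcal I/(y-z)\big)$. The remaining factors in (4.1) are independent of $z$ and regular at $y=z$, and taking the polar part at $y=z$ commutes with $\partial_z$. This proves (4.2).

### 4.2 General construction

Identify $F$ with $\mathbb C[p_{1,k}]\subset\mathcal F$. We show that (2.5) holds in $\mathcal F$.

The identity (4.1) uses only the commutator of $-\epsilon\partial_\zeta$ with functions. It therefore stays true when $-\epsilon\partial_\zeta$ is replaced everywhere by $\nabla=-\epsilon\partial_\zeta+u/\zeta$. Note that $\nabla\zeta^{-e}=(u+e\epsilon)\zeta^{-e-1}$.

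Let $\mathcal L\chi=c\chi$, and put $w=1/\zeta$. From the definitions,
$$(J_1+\nabla)\chi=\zeta^{-1}(\alpha_1+u+\mathcal L)\chi+\mu(\chi)+O(\zeta).$$
Choose $u=-h_1-c$, so that the first term vanishes. Now apply $J_j+\nabla$ for $j=2,\dots,m$ in turn. At step $j$ the series starts at order $\zeta^{2-j}$ and does not depend on the $p_{j,k}$. Its leading coefficient is thus multiplied by $\alpha_j+u+(j-2)\epsilon$, and we obtain
$$(J_m+\nabla)\cdots(J_1+\nabla)\chi=\zeta^{1-m}\prod_{j=2}^m(h_j-h_1-\epsilon-c)\ \mu(\chi)+O(\zeta^{2-m}).\tag{4.3}$$

On the right side of (4.1), the term $\chi_{k-1}\zeta^{1-k}$ contributes to the order $\zeta^{1-m}$ only through the modes $W^{(q)}_{-k}$. Comparing coefficients gives (2.5) with
$$\boxed{\ P(c)=\prod_{j=2}^m(h_j-h_1-\epsilon-c),\qquad R_k(c)=\sum_{q=1}^m\Big(\prod_{e=0}^{m-q-1}\big((k-1+e)\epsilon-h_1-c\big)\Big)W^{(q)}_{-k}\ }\tag{4.4}$$
Let $A_\lambda(h)$ be the sum (2.6) with these entries. By (2.7) and (4.2), for all momenta,
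$$\widehat A_\lambda(h)\,\widehat\psi=\prod_{(r,s)\in\lambda}\ \prod_{j=2}^m\big(h_j-h_1-r\epsilon_1-s\epsilon_2\big)\ \langle j_\lambda\rangle.\tag{4.5}$$

### 4.3 Singular vectors and the converse

We use the following standard facts [23].

* The fields $W^{(1)},\dots,W^{(m)}$ freely generate $\mathcal W(\mathfrak{gl}_m)$, with structure constants polynomial in $\epsilon$.
* The Verma module $M(h)$ has a basis of ordered monomials in the $W^{(q)}_{-k}$, $k\ge1$. In this basis all modes act by matrices polynomial in $h$ and $\epsilon$.
* Call the sum of the labels $q$ the spin of a monomial, and filter $M(h)$ by spin. A mode $W^{(q)}_n$ raises this filtration by at most $q$, and the modes commute on the associated graded space.

Applying the twisted identity (4.1) to 1 gives
$$\sum_q\prod_{e=0}^{m-q-1}(u+e\epsilon)\,W_0^{(q)}\cdot1=\prod_j(u+h_j).$$
So $M(h)$ is unchanged by permutations of $h$. Let $h^{[i]}$ denote $h$ with $h_i$ moved to the first place. The precise form of result B is as follows.

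*Suppose that $i\ne j$ and*
$$h_j-h_i=r\epsilon_1+s\epsilon_2.\tag{4.6}$$
*Then $A_{r\times s}(h^{[i]})$ creates a non-zero singular vector in $M(h)$. If $i<j$, then $\widehat A_{r\times s}(h^{[i]})\,\widehat\psi=0$. Conversely, fix the $N_i$. If a non-zero combination of ordered monomials of level at most $n$ annihilates $\widehat\psi$ for all potentials, then (4.6) holds for some $i<j$ and $rs\le n$.*

**Bijectivity.** Suppose that no relation (4.6) with $i<j$ and $rs\le n$ holds. We show that the natural map $S:M(h)\to\mathcal F$ is bijective up to level $n$. The graded dimensions agree, so surjectivity is enough. We use induction on $m$, the case $m=1$ being trivial.

Write $\mathcal F=F\otimes\mathcal F'$, and let $W'^{(q)}$ be the fields built from $J_2,\dots,J_m$. Let $\mathcal F'_d$ be spanned by their monomials of spin at most $d$ applied to 1. By the inductive assumption these spaces exhaust $\mathcal F'$ up to level $n$.

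By (2.7), $F\otimes\mathcal F'_0$ lies in the image of $S$ up to level $n$. By (4.1), $W^{(q)}-W'^{(q)}$ involves only $J_1$, its derivatives, and the $W'^{(q')}$ with $q'<q$. Hence, for $v'\in\mathcal F'_{d-q}$,
$$v\otimes W'^{(q)}_{-k}v'\equiv W^{(q)}_{-k}(v\otimes v')\pmod{F\otimes\mathcal F'_{d-1}} .$$
Induction on $d$ gives surjectivity.

Suppose instead that exactly one such relation holds, with $i=1$ and $rs=n$. Every diagram with $n$ boxes other than $r\times s$ misses the box $(r,s)$. The same induction then shows that $S$ is bijective below level $n$, and that level $n$ is spanned by the image and $j_{r\times s}$.

**Singular vectors.** By permutation symmetry we may take $i=1$. In $A_{r\times s}$ the word $(W^{(m)}_{-1})^{rs}$ has coefficient $\sum_T\theta(T)=1$, and every other word has smaller spin. So the vector it creates in $M(h)$ is never zero. By (2.7) and (4.6), this vector lies in $\ker S$.

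For irrational $\beta$ and generic $h$ on the hyperplane (4.6), we have just seen that $\ker S$ vanishes below level $rs$ and is at most one-dimensional at level $rs$. The vector is therefore killed by all positive modes and is an eigenvector of the zero modes. Both properties extend by continuity to the whole hyperplane and to all $\beta>0$.

**The equation for $i<j$.** For $i=1$ this is (4.5). For $i>1$ we use the reflection operator of [24], which here arises as follows. For $m=2$ and generic $h_1-h_2$, bijectivity identifies the Fock modules with momenta $(h_1,h_2)$ and $(h_2,h_1)$ with the same Verma module. For general $m$, the fields (4.1) depend on $J_l$ and $J_{l+1}$ only through $\mathcal D_{l+1}\mathcal D_l$. Exchanging $h_l$ and $h_{l+1}$, when their difference is generic, thus gives an isomorphic Fock module, by an isomorphism that fixes 1.

At a generic point of (4.6) with $i<j$, the differences $h_i-h_l$ for $l<i$ are generic. So the Fock modules for $h$ and $h^{[i]}$ are isomorphic, and $A_{r\times s}(h^{[i]})\cdot1=0$ in both. This identity is polynomial in $h$, so it holds on the whole hyperplane. The equation follows from (4.2).

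**The converse.** Let $x_l^*$ be the mirror image of $x$ in the $l$-th line, and choose
$$V_i=U_i+\Lambda\sum_{l=i}^{m-1}(y-x)^K(y-x_l^*)^K .$$
On the $i$-th line, the coefficient of $\Lambda$ in $V_i-V_{i+1}$ is $|y-x|^{2K}$. The argument of section 3.3 applies unchanged, and shows that $\langle v\rangle=0$ for all potentials forces $v=0$. An annihilating operator therefore gives an element of $\ker S$, and bijectivity completes the proof of B.

## 5 Closed systems for curves of degree $m$

For $m\ge3$ the equations of section 4 contain non-regular modes that cannot be replaced by $\partial_x$. We now eliminate them for a single determinant insertion, that is for
$$\alpha_1=2\alpha_{r,s},\qquad\alpha_2=\dots=\alpha_m=0 .$$
We show that (1.6) holds, where the entries of $\widehat C$ are non-commutative polynomials in the regular modes. Their coefficients depend neither on the $N_i$ nor on the potentials.

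### 5.1 Splitting the insertion

Take $K=r+s-2$ variables $y_i$. Give $r-1$ of them the charge $e_i=-\epsilon_1$, and the other $s-1$ the charge $e_i=-\epsilon_2$. Then $\sum_i e_i=\alpha_1$ and $e_i(\epsilon+e_i)=g_s^2$. Put
$$E=\exp\Big(\frac1{g_s^2}\sum_ie_i\sum_{k\ge1}\frac{p_ky_i^k}k\Big),$$
and let $\mathcal E\subset F$ be the span of its Taylor coefficients. For $v\in F$ we have
$$\partial_x\langle v\rangle=\langle L_{-1}v\rangle,\qquad L_{-1}=\frac{\alpha_1p_1}{g_s^2}+\sum_kkp_{k+1}\frac\partial{\partial p_k}.$$
Since $L_{-1}E=\sum_i\partial_{y_i}E$, the space $\mathcal E$ is stable under $L_{-1}$.

Define the vector $\mathbf e=\big(E/(\zeta-y_i)\big)_{i=1}^K$, expanded in powers of the $y_i$. Let $\mathsf M$ be the Moser matrix of the deformed Calogero system [25],
$$(\mathsf Mf)_i=(\epsilon+e_i)\,\partial_{y_i}f_i+\sum_{j\ne i}e_j\frac{f_i-f_j}{y_i-y_j}.$$
With $J^+(\zeta)=\sum_kp_k\zeta^{k-1}$ we have
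$$J_1(\zeta)E=\Big(J^+(\zeta)+\sum_j\frac{e_j}{\zeta-y_j}\Big)E,\qquad(\epsilon+e_i)\,\partial_{y_i}E=J^+(y_i)E .$$
Partial fractions then give
$$\big((\mathcal D_1-\mathsf M)\mathbf e\big)_i=\frac{J^+(\zeta)-J^+(y_i)}{\zeta-y_i}\,E,$$
which has no negative powers of $\zeta$.

For $l\ge2$, the operator $\mathcal D_l-\mathsf M$ preserves this property on series independent of the $p_{l,k}$, because $\alpha_l=0$. As $\mathsf M$ commutes with all $\mathcal D_l$, formula (4.1) yields
$$\operatorname*{Res}_{\zeta=0}\ \sum_{q=0}^mW^{(q)}(\zeta)\,(-\epsilon\partial_\zeta-\mathsf M)^{m-q}\,\mathbf e=0.\tag{5.1}$$
This identity holds in each degree in the $y_i$, with coefficients rational in them.

The term $q=0$ is $(-\mathsf M)^m(E,\dots,E)$. Since $\mathbf e$ contains only negative powers of $\zeta$, the other terms involve only regular modes. They therefore take values in
$$\mathcal N=\sum_{q\ge1,\ k\ge q}W^{(q)}_{-k}\,\mathcal E .$$

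### 5.2 Size of the system

Let $\varphi$ be a linear functional on $\mathcal F$ that vanishes on $\mathcal N$ and on all but finitely many levels. Then $\Phi=\varphi(E)$ is a polynomial, symmetric in each of the two groups of variables. By (5.1) it satisfies
$$\mathsf M^m(\Phi,\dots,\Phi)=0.\tag{5.2}$$
The polynomial $\Phi$ determines $\varphi$ on $\mathcal E$. Hence $\dim\mathcal E/(\mathcal E\cap\mathcal N)$ is at most the dimension of the space of such solutions.

Expand $\Phi$ around the point where the first group of variables equals 0 and the second equals 1. Let $\Phi_0$ be its lowest homogeneous term. The terms of $\mathsf M$ that couple the two groups are regular at this point, whereas all other terms lower the degree by one. Using the symmetry of $\Phi_0$, the lowest order of (5.2) becomes $D_i^m\Phi_0=0$ for all $i$, where
$$D_i=\partial_{y_i}+\beta^{\pm1}\sum_{j\neq i\ \text{in the group of }i}\frac{1-(ij)}{y_i-y_j}.$$
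Here $(ij)$ exchanges two variables, and the parameter is $\beta$ for the first group and $\beta^{-1}$ for the second. These are Dunkl operators with positive multiplicities.

By Dunkl's theorem [26], there is a degree-preserving linear automorphism $\mathcal V$ of the polynomial ring that commutes with the permutations in each group and satisfies $D_i\mathcal V=\mathcal V\partial_{y_i}$. So $\mathcal V^{-1}\Phi_0$ is symmetric in each group and has degree less than $m$ in every variable. Counting such polynomials gives
$$\dim\mathcal E/(\mathcal E\cap\mathcal N)\le\binom{r+m-2}{m-1}\binom{s+m-2}{m-1}.$$

Choose homogeneous $v_1=1,v_2,\dots,v_d\in\mathcal E$ that form a basis of this quotient. By induction on the level, every element of $\mathcal E$ has the form $\sum_jC_jv_j$, with $C_j$ polynomials in the regular modes. In particular $L_{-1}v_i=\sum_jC_{ij}v_j$. By (4.2), the functions $\Psi_i=\langle v_i\rangle$ satisfy (1.6), and $\Psi_1=\widehat\psi$. This proves C.

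For $(r,s)=(1,2)$ the insertion is $\prod_a(x-z^{(1)}_a)$, and $\mathsf M=\epsilon_1\partial_{y_1}$. Setting $y_1=0$ in (5.1) gives the scalar quantum curve
$$\Big[(-\epsilon_1\partial_x)^m+\sum_{q=1}^m\sum_{k=0}^{m-q}\frac{(m-q)!}{(m-q-k)!}\,\epsilon_2^k\;\widehat W^{(q)}_{-q-k}\,(-\epsilon_1\partial_x)^{m-q-k}\Big]\widehat\psi=0 .$$

## 6 Epilogue

A single sum over tableaux gives the quantum curves at every level, and the singular vectors of type $(r,s)$ in every rank. Changing the rank changes only its entries (4.4).

Two questions remain open. We have bounded the size of the system (1.6), but we have not shown that the bound is attained, nor written $\widehat C$ in closed form for general $(r,s)$. Also, all our wave-functions are eigenvalue integrals. We have not addressed the proposal of [1] that the refined topological recursion produces such equations for curves with no known matrix model.
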